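# Exact entropy production at electroweak bubble walls from scalar field fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The hydrodynamic matching conditions at a bubble wall are closed by the entropy that the wall produces. We determine the part due to Gaussian scalar fluctuations obeying a Langevin equation, without expanding in the wall velocity, the friction coefficient $\Upsilon$, gradients, or the change of the scalar mass. The answer is a trace minus the logarithm of a Fredholm determinant. The determinant is independent of the wall profile. It reproduces the entropy discontinuity found by Eriksson and Laine, which turns out to be reversible heat and drops out of the matching conditions. The remainder is positive and ultraviolet finite. Among monotonic walls it is largest for a step. If the mass grows monotonically across the wall, causality bounds it from below by an explicit $\Upsilon$-independent expression, which weak walls saturate at critical damping. Local thermal equilibrium is then missed by a finite margin, uniformly in $\Upsilon$.

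## 1. Introduction

The gravitational waves and the baryon asymmetry that a first-order electroweak transition may leave behind both depend on the velocity of the bubble walls [1]. Energy-momentum conservation leaves one parameter of the flow open, which can be chosen as the entropy produced at the wall [2]. Setting it to zero defines "local thermal equilibrium" (LTE) [3], which serves as an upper bound on the velocity [4].

Most microscopic determinations rely on kinetic theory. The collisionless limit has long been understood [5–7]. At a finite collision rate one uses numerical solutions and approximations to them [8], or, most recently, a Padé interpolation between the near-LTE and ballistic limits [9]. Soft bosonic modes, whose wavelength can be comparable with the wall thickness, are better described by a Langevin equation. This approach has been applied to overdamped gauge fields [10] and to loop corrections to the wall speed [11], and a similar drag is known in soft matter physics [12].

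In the Langevin framework, Eriksson and Laine [13] obtained the entropy discontinuity

$$
\Delta_{\rm EL}=\gamma v\,\frac{m_-^2-m_+^2}{T}\int_{\bf q}\frac{n_{\rm B}(\epsilon_q)}{2\epsilon_q}\;, \tag{1.1}
$$

where $m_+$ and $m_-$ are the scalar masses in front of and behind the wall. Since this survives for $\Upsilon\to0$, they concluded that the LTE bound cannot be saturated. Their evaluation replaces the fluctuation amplitude inside the wall by its equilibrium value. The outcome is linear in $v$ and negative for $m_-<m_+$, and the underlying classical integral diverges. None of this is expected of an irreversible effect.

Here we solve the same linear Langevin problem exactly. We find that eq. (1.1) is cancelled by the change in the entropy of the fluctuations themselves, and that the true production is given by the positive expression in eq. (3.12). From it we derive a sharp upper bound, eq. (3.13), and a lower bound valid for every $\Upsilon$, eq. (3.22). The limit $\Upsilon\to0$ is given in eqs. (3.27)–(3.29). The conclusion of ref. [13] about LTE is thus put on a different footing, made quantitative, and extended to arbitrary friction.

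The model and its entropy balance are set up in sec. 2, and solved in sec. 3. We conclude in sec. 4. Appendix A supplies the estimates needed for convergence.

## 2. Setup

### 2.1. Outline

We work in the rest frame of a planar wall $\bar h(z)$, with metric $(-+++)$ and plasma velocity $u^\mu=\gamma(1,0,0,-v)$, $0<v<1$. The labels $\pm$ refer to $z\to\pm\infty$. A scalar fluctuation $\chi$ obeys

$$
\bigl[-\partial^\mu\partial_\mu+m^2(z)+\Upsilon\,u\cdot\partial\,\bigr]\chi=\varrho\;,\qquad
\langle\varrho({\cal X})\varrho({\cal Y})\rangle=2T\Upsilon\,\delta^{(4)}({\cal X}-{\cal Y})\;. \tag{2.1}
$$

It may be the fluctuation $\delta h$ of the order parameter, with $m^2=V_{,hh}(\bar h)$, or another scalar whose mass depends on $\bar h$. As in the computation of ref. [13], $T$, $v$ and $\Upsilon>0$ are constants. This treats the plasma as a reservoir of large enthalpy. We write

$$
\mu\equiv-\partial_z m^2\;,\qquad \delta m^2\equiv m_-^2-m_+^2=\int_z\mu\;,\qquad \Gamma\equiv\gamma\Upsilon\;,\qquad a\equiv v\Gamma\;. \tag{2.2}
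$$

Furthermore $\epsilon_\pm^2\equiv k_\perp^2+m_\pm^2$, and $m_>$ and $m_<$ are the larger and the smaller of $m_\pm$. Momentum integrals include the usual factors $1/(2\pi)$.

The profile $m^2(z)$ is piecewise smooth, with exponentially decaying $\mu$ and with $m_\pm^2\ge0$. It may be negative inside the wall, provided that the stability condition $-\partial_z^2+m^2+a^2/4\ge0$ holds. For $\delta h$ this is automatic, since $e^{az/2}\bar h'$ is a nodeless zero mode. A wall is called *monotonic* if $\mu$ has one sign.

### 2.2. Macroscopic entropy balance

If $j$ is the conserved energy flux, the third matching condition reads [13]

$$
\Bigl(\frac1{\gamma T}\Bigr)^{-}-\Bigl(\frac1{\gamma T}\Bigr)^{+}=\frac{\Delta_{\rm tot}}{j}\;. \tag{2.3}
$$

The flux $j$ contains the enthalpy of $\chi$ as well as that of the reservoir. Therefore $\Delta_{\rm tot}$ is the increase of the *total* entropy flux, $(s+s_\chi)\gamma v$.

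The reservoir receives heat at the rate [13]

$$
T(su^\mu)_{,\mu}=\Upsilon(u\cdot\partial\bar h)^2+\bigl\langle(\Upsilon u\cdot\partial\chi-\varrho)\,u\cdot\partial\chi\bigr\rangle\;. \tag{2.4}
$$

By eq. (2.1), the last term equals $u_\nu\partial_\mu\langle T_\chi^{\mu\nu}\rangle+\frac12\gamma v\,\mu\langle\chi^2\rangle$, where $T^{\mu\nu}_\chi$ is the canonical energy-momentum tensor. Far from the wall, $u_\nu\langle T_\chi^{z\nu}\rangle=\gamma v\,e_\chi$, and by equipartition the energy density $e_\chi$ is the same in both phases. So the fluctuations add $\gamma vP/T$ to the entropy flux of the reservoir, whereas their own entropy density changes by $-\delta F/T$. Here

$$
P\equiv\frac12\int_z\mu\,\langle\chi^2\rangle\;,\qquad
\delta F\equiv\frac T2\int_{\bf q}\ln\frac{q^2+m_-^2}{q^2+m_+^2}=\frac T2\int_{{\bf k}_\perp}(\epsilon_--\epsilon_+) \tag{2.5}
$$

are the force per area and the free energy difference. Both are regularized with a cutoff on $k_\perp$. Altogether,

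$$
\Delta_{\rm tot}=\frac{\gamma v\,a}{T}\int_z\bar h'^2+\Delta\;,\qquad \Delta\equiv\frac{\gamma v}{T}\,(P-\delta F)\;. \tag{2.6}
$$

This is the counterpart of the kinetic-theory relation between entropy production and the non-equilibrium pressure [9]. Our task is to compute $\Delta$.

## 3. Entropy production at bubble walls

### 3.1. Basic equations

After a Fourier transform in time and in the transverse directions, the operator in eq. (2.1) becomes

$$
L=\underbrace{-\partial_z^2-\omega^2+k_\perp^2+m^2(z)}_{K\,=\,K^\dagger}\;\underbrace{-\,a\partial_z-i\Gamma\omega}_{N\,=\,-N^\dagger}
=e^{-az/2}\bigl[-\partial_z^2+\kappa^2(z)\bigr]e^{az/2}\;, \tag{3.1}
$$

with $\kappa^2\equiv k_\perp^2+m^2+a^2/4-\omega^2-i\Gamma\omega$. We take $\omega\neq0$. In either phase, $\sigma\equiv{\rm Re}\,\kappa>0$ satisfies

$$
\sigma^2-\frac{a^2}{4}+\omega^2\Bigl(1-\frac{\Gamma^2}{4\sigma^2}\Bigr)=\epsilon^2\;. \tag{3.2}
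$$

The left-hand side increases with $\sigma$ and is negative at $\sigma=a/2$. Hence $\sigma_\pm>a/2$.

Let $\psi_\pm$ solve $\psi''=\kappa^2\psi$, with $\psi_\pm\simeq e^{\mp\kappa_\pm z}$ for $z\to\pm\infty$. Their Wronskian $W$ cannot vanish, because $-\partial_z^2+m^2$ has no complex eigenvalues. The Green's function $G=L^{-1}$ is

$$
G(z,y)=e^{-a(z-y)/2}\,\frac{\psi_+(\max\{z,y\})\,\psi_-(\min\{z,y\})}{W}\;. \tag{3.3}
$$

It decays exponentially in $|z-y|$, so it is a bounded operator on $L^2(\mathbb R)$. The stationary correlator is

$$
C=2T\Upsilon\,GG^\dagger\;,\qquad \langle\chi^2(z)\rangle=2T\Upsilon\int_{\omega,{\bf k}_\perp}S(z)\;,\qquad S(z)\equiv\int_y|G(z,y)|^2\;. \tag{3.4}
$$

Consequently the force can be written as a trace,

$$
\frac{\gamma vP}{T}\overset{(2.5)}{=}\frac12\int_{\omega,{\bf k}_\perp}{\rm Tr}\,B\;,\qquad B\equiv2a\,G^\dagger\mu\,G\;. \tag{3.5}
$$

The operator $B$ is Hermitian, and of trace class since $\int_z|\mu|S<\infty$.

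The key observation is that $\mu$ measures the failure of $L$ to commute with its adjoint: $LL^\dagger-L^\dagger L=2[N,K]=2a\mu$. Multiplying by $G^\dagger$ and $G$ gives

$$
1+B=A^\dagger A\;,\qquad A\equiv L^\dagger G\;. \tag{3.6}
$$

As $A$ is bounded and invertible, all eigenvalues $b_n$ of $B$ exceed $-1$.

### 3.2. A determinant independent of the wall profile

Consider a second profile, $m^2+w$, with the same asymptotic masses. Then $wG$ and $wG^\dagger$ are of trace class. This follows from the Birman–Solomjak criterion [14, ch. 4], by which $w(z)(1-\partial_z^2)^{-1}$ is of trace class for bounded, exponentially decaying $w$.

From $L+w=(1+wG)L$ and $L^\dagger+w=(1+wG^\dagger)L^\dagger$, the operator $A$ changes into

$$
A_w=(1+wG^\dagger)\,A\,(1+wG)^{-1}\;. \tag{3.7}
$$

Fredholm determinants are multiplicative and invariant under similarity transformations [14, ch. 3]. Therefore $\det(A^\dagger A)$ gets multiplied by $|\det(1+wG^\dagger)|^2/|\det(1+wG)|^2$. But $\det(1+wG^\dagger)$ is the complex conjugate of $\det(1+Gw)=\det(1+wG)$, so this factor is unity. Such invariance is familiar from the theory of operators with trace-class commutators [15].

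We may thus evaluate the determinant for a step, $\mu=\delta m^2\,\delta(z)$. Then $B$ has rank one, $G(0,y)=e^{ay/2-\kappa_\pm|y|}/(\kappa_++\kappa_-)$ for $y\gtrless0$, and the eigenvalue is

$$
b=\frac{2a\,\delta m^2}{|\kappa_++\kappa_-|^2}\Bigl[\frac1{2\sigma_+-a}+\frac1{2\sigma_-+a}\Bigr]
=\frac{4a(\sigma_--\sigma_+)}{(2\sigma_+-a)(2\sigma_-+a)}\;. \tag{3.8}
$$

The second form uses the real part of $\kappa_--\kappa_+=\delta m^2/(\kappa_++\kappa_-)$. Adding unity, we obtain for every profile

$$
\det(1+B)=\frac{(2\sigma_++a)(2\sigma_--a)}{(2\sigma_+-a)(2\sigma_-+a)}\equiv e^{2\theta}\;,\qquad
\theta=\theta_+-\theta_-\;,\quad \theta_\pm\equiv{\rm artanh}\frac{a}{2\sigma_\pm}\;. \tag{3.9}
$$

### 3.3. Reversible and irreversible parts

In a homogeneous phase, eq. (3.3) and $\partial\sigma/\partial m^2=\sigma/(2|\kappa|^2)$ yield

$$
S=S_0\equiv\frac{\sigma}{|\kappa|^2(4\sigma^2-a^2)}\;,\qquad \frac{\partial}{\partial m^2}\,{\rm artanh}\frac{a}{2\sigma}=-aS_0\;. \tag{3.10}
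$$

Equipartition states that $2T\Upsilon\int_\omega S_0=T/(2\epsilon)$. Integrating over $m^2$ from $m_+^2$ to $m_-^2$, we find the sum rule

$$
\frac12\int_{\omega,{\bf k}_\perp}\ln\det(1+B)=\int_{\omega,{\bf k}_\perp}\theta=\frac{\gamma v}{2}\int_{{\bf k}_\perp}(\epsilon_--\epsilon_+)\overset{(2.5)}{=}\frac{\gamma v\,\delta F}{T}\;. \tag{3.11}
$$

This can be read as Jarzynski's equality [16] for the moving wall, which eq. (3.9) resolves frequency by frequency.

Inserting eqs. (3.5) and (3.11) into eq. (2.6) gives the central formula,

$$
\boxed{\;\Delta=\frac12\int_{\omega,{\bf k}_\perp}{\rm Tr}\,f(B)=\frac12\int_{\omega,{\bf k}_\perp}\Bigl[\,2a\int_z\mu\,S-2\theta\Bigr]\;,\qquad f(b)\equiv b-\ln(1+b)\;.\;} \tag{3.12}
$$

The function $f$ is convex and vanishes only at $b=0$. So every mode contributes a strictly positive amount, unless $m^2$ is constant. The integral converges in the ultraviolet (appendix A), and the cutoff can be removed.

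We can now interpret eq. (1.1). Since $\partial F/\partial m^2=\int_{\bf q}n_{\rm B}/(2\epsilon_q)$, with $n_{\rm B}\to T/\epsilon_q$ classically, it is the first-order term of $\gamma v\,\delta F/T$. It represents the heat that the modes release when their mass is raised quasi-statically. The reservoir gains this entropy and the modes lose it, so that it does not enter eq. (2.3).

For $\chi=\delta h$, the translational zero mode makes eq. (3.12) logarithmically sensitive to small $k_\perp$. A displacement $Z$ of the wall contributes $\gamma va\langle Z^2\rangle\int_z\bar h''^2/T$, because $L\bar h'=0$ at $\omega=k_\perp=0$ implies $\int_z\mu\,\bar h'^2=2a\int_z\bar h''^2$. The broadening $\bar h\to\bar h+\frac12\langle Z^2\rangle\bar h''$ changes the first term of eq. (2.6) by the opposite amount. For $\delta h$ we therefore keep a small lower cutoff on $k_\perp$. This does not affect statements that hold mode by mode.

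### 3.4. Upper bound from the thin wall

For a monotonic wall, all $b_n$ have the same sign and exceed $-1$. By induction, $1+\sum_nb_n\le\prod_n(1+b_n)$. The product is known from eq. (3.9), and hence

$$
\Delta\;\le\;\Delta_{\rm step}\equiv\frac12\int_{\omega,{\bf k}_\perp}\bigl(e^{2\theta}-1-2\theta\bigr)\;. \tag{3.13}
$$

Equality requires $B$ to have rank one, i.e. $\mu$ to be concentrated at one point. Thus the step maximizes the entropy production among all monotonic walls, at every $v$, $\Upsilon$ and $m_\pm$, and its value is an integral of elementary functions.

### 3.5. Lower bound from causality

Now let $\mu\ge0$, so that the mass grows as the wall passes. Equilibrium correlators at spacelike separation are determined by static physics, a fact used, e.g., in ref. [17]. We first derive a version of this statement that holds out of equilibrium.

In the plasma frame, eq. (2.1) reads $\ddot\chi+\Upsilon\dot\chi+H(t)\chi=\varrho$, with $H=-\nabla^2+m^2$ and $\dot H=\gamma v\mu\ge0$. (If $m_+=0$, $H$ is inverted at fixed ${\bf k}_\perp\ne0$.) Let $U(t,\tau)$ be the propagator of $(\chi,\dot\chi)$, with generator

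$$
{\cal A}=\begin{pmatrix}0&1\\-H&-\Upsilon\end{pmatrix}\;.
$$

The equal-time covariance obeys $\dot\Sigma={\cal A}\Sigma+\Sigma{\cal A}^T+{\rm diag}(0,2T\Upsilon)$. The right-hand side vanishes for $\Sigma_{\rm eq}=T\,{\rm diag}(H^{-1},1)$. Starting from equilibrium in the remote past, we therefore have

$$
\Sigma(t')=\Sigma_{\rm eq}(t')+T\int_{-\infty}^{t'}\!{\rm d}\tau\;U(t',\tau)\,{\rm diag}\bigl(H^{-1}\dot HH^{-1},0\bigr)(\tau)\,U^T(t',\tau)\;. \tag{3.14}
$$

Define $\Phi_\tau(t)\equiv U_{11}(t,\tau)H^{-1}(\tau)$ for $t\ge\tau$, and $\Phi_\tau(t)\equiv H^{-1}(\tau)$ for $t\le\tau$. For $t\ge t'$, the correlator is

$$
C(t,t')=[U(t,t')\Sigma(t')]_{11}=T\,\Phi_{t'}(t)+T\int_{-\infty}^{t'}\!{\rm d}\tau\;\Phi_\tau(t)\dot H(\tau)\Phi^T_\tau(t')\;. \tag{3.15}
$$

From $\partial_\tau U=-U{\cal A}$, and denoting the retarded Green's function by $G_R=\Theta(t-\tau)\,U_{12}$, we get

$$
\partial_\tau\Phi_\tau(t)=G_R(t,\tau)-\Phi_\tau(t)\dot H(\tau)H^{-1}(\tau)\;. \tag{3.16}
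$$

We integrate this from $\tau=t'$ to $\infty$. In that range $H^{-1}(\tau)=\Phi_\tau^T(t')$, and at the upper end $\Phi_\tau\to(-\nabla^2+m_-^2)^{-1}$. With $r\equiv|{\bf x}-{\bf x}'|$, the result is the exact decomposition

$$
C=\frac{T e^{-m_-r}}{4\pi r}+\underbrace{T\int_{-\infty}^{\infty}\!{\rm d}\tau\;\Phi_\tau(t)\dot H(\tau)\Phi_\tau^T(t')}_{\equiv\;{\cal E}}\;-\;T\int_{t'}^{t}\!{\rm d}\tau\,G_R(t,\tau)\;. \tag{3.17}
$$

The last term vanishes for $r>|t-t'|$, by causality. The kernel ${\cal E}$ is positive semi-definite on spacetime, because $\dot H\ge0$.

As a reference, take a homogeneous phase of mass $m_-$ at critical damping, $\Upsilon=2m_-$. There $G_R=e^{-m_-(t-\tau)}\delta(t-\tau-r)/(4\pi r)$, and eq. (3.17) gives

$$
C_c=\frac{Te^{-m_-r}}{4\pi r}\;\Theta(r-|t-t'|)\;. \tag{3.18}
$$

This kernel is positive semi-definite, being a correlator, and it is supported at spacelike separations. For the actual wall and any $\Upsilon$, it follows that $C\,C_c=C_c^2+{\cal E}\,C_c$ pointwise. The last term is a product of positive semi-definite kernels, and so is positive semi-definite by Schur's theorem.

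We return to the wall frame, where all these kernels are stationary. Let $M$ and $M_c$ be the operators with kernels $\gamma vC/T$ and $\gamma vC_c/T$ on $L^2(\mu\,{\rm d}z)$, at fixed $\omega$ and ${\bf k}_\perp$. By eqs. (3.4) and (3.5), $M$ and $B$ have the same non-zero eigenvalues. Parseval's theorem then gives

$$
\int_{\omega,{\bf k}_\perp}{\rm Tr}\,MM_c=\frac{\gamma^2v^2}{T^2}\int_{z,z'}\mu(z)\mu(z')\int_{x^0,{\bf x}_\perp}C\,C_c\;\ge\;\int_{\omega,{\bf k}_\perp}{\rm Tr}\,M_c^2\;\equiv\;4\Delta_c\;. \tag{3.19}
$$

To evaluate $\Delta_c$, we trade $x^0$ for the plasma-frame separation along $z$, which is $v(t-t')+(z-z')/\gamma$. The Jacobian is $1/(\gamma v)$. With $\eta\equiv v(t-t')/r$, and choosing $z\ge z'$, the measure on the spacelike region becomes

$$
\int_{x^0,{\bf x}_\perp}=\frac{2\pi}{\gamma v}\int_{-v}^{v}{\rm d}\eta\int_{r_0}^\infty{\rm d}r\,r^2\;,\qquad r_0\equiv\frac{|z-z'|}{\gamma(1-\eta)}\;.
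$$

Therefore

$$
\Delta_c=\frac{\gamma v}{64\pi m_-}\int_{z,z'}\mu(z)\mu(z')\int_{-v}^{v}{\rm d}\eta\;\exp\Bigl[-\frac{2m_-|z-z'|}{\gamma(1-\eta)}\Bigr]\;. \tag{3.20}
$$

Since $C_c\ge0$ pointwise, its Fourier transform at $z=z'$ is largest at $\omega=k_\perp=0$, where the same measure gives $T/(\gamma m_-^2)$. Hence

$$
0\le M_c\le{\rm Tr}\,M_c\le\beta\;,\qquad \beta\equiv\frac{v\,\delta m^2}{m_-^2}<1\;.
$$

It remains to relate eq. (3.19) to $\Delta$. For $b>-1$ and $y<1$, we have $f(b)+f(-y)-by=f\bigl((1+b)(1-y)-1\bigr)\ge0$. We apply Jensen's inequality to ${\rm Tr}f(M)$ in the eigenbasis of $M_c$, and let $y$ run over the eigenvalues of $cM_c$, with $c\equiv1/(1+\beta)$. As $f(-y)/y^2$ is increasing,

$$
{\rm Tr}\,f(M)\;\ge\;c\,{\rm Tr}\,MM_c-{\rm Tr}\,f(-cM_c)\;\ge\;c\,{\rm Tr}\,MM_c-\frac{f(-c\beta)}{\beta^2}\,{\rm Tr}\,M_c^2\;. \tag{3.21}
$$

Integrating, and using eq. (3.19) and $c\beta^2-f(-c\beta)=f(\beta)$, we arrive at

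$$
\boxed{\;\Delta\;\ge\;\frac{2\,[\beta-\ln(1+\beta)]}{\beta^2}\;\Delta_c\qquad\text{for all }\Upsilon>0\;.\;} \tag{3.22}
$$

The prefactor lies between $2(1-\ln2)\approx0.61$ and $1$.

The bound is saturated by weak walls. To see this, set $\Upsilon=2m_-$. The reference Green's function then has norm at most $1/m_-^2$, and $0\le m_-^2-m^2\le\delta m^2$. The Dyson series gives $M\le(m_-/m_+)^4M_c$. Since $f(b)\le b^2/2$ for $b\ge0$, we get $\Delta\le(m_-/m_+)^8\Delta_c$. Thus $\inf_\Upsilon\Delta/\Delta_c\to1$ for $m_+\to m_-$, at any velocity and for any shape.

A simpler bound results if $\mu$ is supported in $[0,\ell]$. On that interval, the measure $\delta(z)+\delta(z-\ell)+\nu$ convolved with $e^{-\nu|z|}$ equals $2$. The Cauchy–Schwarz inequality then gives

$$
\int_{z,z'}\mu(z)\mu(z')\,e^{-\nu|z-z'|}\ge\frac{(\delta m^2)^2}{1+\nu\ell/2}\;.
$$

Inserting this in eq. (3.20), and using $1-\eta\le1+v$ in the denominator,

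$$
\Delta\;\ge\;\frac{1-\ln2}{16\pi}\;\frac{\gamma v^2\,(\delta m^2)^2}{m_-\,(1+v+m_-\ell/\gamma)}\;. \tag{3.23}
$$

### 3.6. Limits of small and large friction

We return to general profiles. Equation (3.3) implies

$$
S(z)=\frac{e^{-az}}{|W|^2}\Bigl[\,|\psi_-(z)|^2\int_z^\infty{\rm d}y\,e^{ay}|\psi_+|^2+|\psi_+(z)|^2\int_{-\infty}^z{\rm d}y\,e^{ay}|\psi_-|^2\Bigr]\;. \tag{3.24}
$$

The integrand of eq. (3.12) is even in $\omega$, so we take $\omega>0$. Let $\lambda^2\equiv\omega^2-k_\perp^2$ and $k_\pm\equiv(\lambda^2-m_\pm^2)^{1/2}$, and call a channel open if $k_\pm$ is real. We omit thresholds and bound-state values of $\lambda^2$, which have measure zero.

For $\Upsilon\to0$, the integral in eq. (3.24) that belongs to an open channel grows like $1/(2\sigma_\pm\mp a)\simeq k_\pm/[\Gamma(\omega\mp vk_\pm)]$. That of a closed channel stays finite. Hence

$$
2aS\;\to\;\sum_{i\ {\rm open}}\frac{v\,|\phi_i|^2}{2k_iE_i}\;,\qquad E_\pm\equiv\omega\mp vk_\pm\;, \tag{3.25}
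$$

where $\phi_\pm=2k_\pm\psi_\mp/W$ is the scattering state incident with unit amplitude from side $\pm$.

As in ref. [6], $\mu|\phi|^2$ is a total derivative, namely that of $|\phi'|^2+(\lambda^2-m^2)|\phi|^2$. If $R(\lambda)$ is the reflection probability, flux conservation gives

$$
\int_z\mu|\phi_\pm|^2=\pm2k_\pm\bigl[k_\pm(1+R)-k_\mp(1-R)\bigr]\;.
$$

Define $E'_\pm\equiv\omega\pm vk_\pm$, $p_{\pm\pm}\equiv R$ and $p_{\pm\mp}\equiv1-R$, with $R=1$ if only one channel is open. Then ${\rm Tr}B\to\sum_{ij}p_{ji}(E'_j/E_i-1)$, whereas eq. (3.9) gives $e^{2\theta}\to\prod_iE'_i/E_i$. The rows and columns of $p$ sum to unity, so

$$
{\rm Tr}\,f(B)\;\to\;\sum_{i,j\ {\rm open}}p_{ji}\,f\bigl(E'_j/E_i-1\bigr)\;. \tag{3.26}
$$

At fixed $\lambda$, the integral over $\omega\in(\lambda,\infty)$ is elementary, and leads to

$$
\Delta_0=\frac1{4\pi^2}\int_{m_<}^\infty{\rm d}\lambda\,\lambda\sum_{i,j}p_{ji}\,{\cal D}(E'_j,E_i)\Big|_{\omega=\lambda}\;,\qquad
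{\cal D}(E',E)\equiv E'\ln\frac{E'}{E}-E'+E\;. \tag{3.27}
$$

Since the integrand of eq. (3.12) is non-negative, Fatou's lemma gives $\liminf_{\Upsilon\to0}\Delta\ge\Delta_0$ for every profile. For monotonic walls, dominated convergence (appendix A) gives $\lim_{\Upsilon\to0}\Delta=\Delta_0$.

For $\lambda>m_>$, the coefficient of $R$ in the sum is $v(k_++k_-)\ln(E_-/E_+)>0$. Setting $R=0$ there thus gives a lower bound for all profiles. We also have ${\cal D}\ge(E'-E)^2/[2(1+v)\lambda]$ and $|k_+-k_-|\ge|\delta m^2|/(2\lambda)$. It follows that

$$
\begin{aligned}
\Delta_0&\ge\frac{v^2}{4\pi^2(1+v)}\Bigl[\,2\int_{m_<}^{m_>}{\rm d}\lambda\,(\lambda^2-m_<^2)+\int_{m_>}^\infty{\rm d}\lambda\,\frac{(\delta m^2)^2}{4\lambda^2}\Bigr]\\
&\ge\frac{11\,v^2\,(m_>-m_<)^2(m_>+2m_<)}{48\pi^2(1+v)}\;.
\end{aligned}\tag{3.28}
$$

Moreover, $\Delta_0$ vanishes if and only if $m_+=m_-$ and the wall is reflectionless. This happens for $\delta h$ around the kink of a quartic potential. For $V\propto h^2(h^2-h_0^2)^2$, on the other hand, $m_-=2m_+$ and $\Delta_0>0$.

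A closed form results for $m_+=0$ and a thick wall, i.e. $R=0$ for $\lambda>m_-$. With $\eta\equiv k_-/\lambda$, the transmitted modes contribute $\lambda\,g(\eta)$ to the sum in eq. (3.27), where

$$
g={\cal D}(1-v\eta,1-v)+{\cal D}(1+v,1+v\eta)\;,\qquad g'=-v\ln\frac{1-v\eta}{1-v}-\frac{v^2(1-\eta)}{1+v\eta}\;.
$$

A partial integration gives

$$
\frac{12\pi^2\Delta_0}{m_-^3}=-v\ln(1-v)-\int_0^1\frac{{\rm d}\eta\;g'(\eta)}{(1-\eta^2)^{3/2}}\;.
$$

Substituting $\eta=\sin\varphi$ and using $\int_0^{\pi/2}{\rm d}\varphi/(1+v\sin\varphi)=\gamma\arccos v$, we find

$$
\Delta_0=\frac{v\,m_-^3}{12\pi^2}\Bigl[\gamma\arccos(-v)-\frac\pi2-\ln(1-v)+\frac{v\,(1-\gamma v\arccos v)}{1-v}\Bigr]\;. \tag{3.29}
$$

Finally, let $\Upsilon\to\infty$, and write $q_z\equiv\omega/(\gamma v)$. Equation (3.2) gives $2\sigma_\pm-a\simeq2(\epsilon_\pm^2+q_z^2)/a$. Since $|\kappa_\pm|\to\infty$, we have $\psi_\pm e^{\pm\kappa_\pm z}\to1$ and $|W|\simeq a$. Equation (3.24) then yields $2aS\to1/(\epsilon_+^2+q_z^2)$, whatever the profile. The limiting integral is

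$$
\Delta_\infty=\frac{\gamma v}{2}\int_{\bf q}f\Bigl(\frac{\delta m^2}{q^2+m_+^2}\Bigr)=\frac{\gamma v\,(m_--m_+)^2(2m_-+m_+)}{24\pi}\;. \tag{3.30}
$$

Again this is a lower bound on the limit in general, and equals it for monotonic walls.

The two limits also cover the walls to which eq. (3.22) does not apply. Fix any profile with $m_+\ne m_-$. For almost every mode with $\lambda>m_>$, the quantity ${\rm Tr}f(B)$ is positive and continuous in $\Upsilon$, and has positive limits at both ends. Its infimum over $\Upsilon$ is therefore positive. Integrating over the modes, $\inf_\Upsilon\Delta>0$.

### 3.7. Comparison with kinetic theory

The incoming and outgoing modes in eq. (3.26) have the equilibrium occupations $n=T/(\gamma E)$ and $n'=T/(\gamma E')$. The summand is $n/n'-1-\ln(n/n')$, the classical relative entropy of the two. It is the entropy generated when a scattered mode returns to equilibrium. A smaller $\Upsilon$ only spreads this relaxation over a longer distance, which explains why $\Delta_0$ is non-zero. The kinetic check of eq. (1.1) in ref. [13] uses the equilibrium distribution throughout, and so again finds the reversible part.

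Our limits connect with three known results:

- The force for $\Upsilon\to0$ is the classical limit of the reflection-transmission pressure of refs. [5, 6]. In particular, eq. (3.29) reduces to $\Delta_0=v^2m_-^3/(4\pi^2)$ for $v\ll1$, in agreement with eq. (1.8) of ref. [6].
- For $v\to1$, eq. (3.29) tends to $\gamma m_-^3/(12\pi)$, matching eq. (3.30). This corresponds to the excess of the $1\to1$ pressure of ref. [7] over the equilibrium pressure.
- For $\Upsilon\to0$, the inequality ${\rm Tr}B\le e^{2\theta}-1$ behind eq. (3.13) becomes $R\le(k_+-k_-)^2/(k_++k_-)^2$. This is the known bound on reflection from a monotonic potential [18].

## 4. Conclusions and outlook

For Gaussian scalar fluctuations in a thermal reservoir, eq. (3.12) gives the entropy production at any velocity, friction and wall profile. It should be used in the matching condition instead of eq. (1.1). The latter is of order $m^2T$ and can have either sign. The irreversible part is of order $m^3$, is positive, and needs no ultraviolet regularization.

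When the mass grows monotonically, eqs. (3.13) and (3.22) bracket the result, and the lower bound requires no knowledge of $\Upsilon$. Physically, weakly damped modes relax slowly, but so do overdamped ones, and no choice of friction can remove the correlations outside the light cone.

At constant temperature, multiplying the equation of motion for $\bar h$ by $\bar h'$ shows that the driving pressure is $p_--p_+=T\Delta_{\rm tot}/(\gamma v)$. Equation (3.23) then bounds the wall velocity directly,

$$
v\;\le\;\frac{16\pi}{1-\ln2}\;\frac{m_-(2+m_-\ell)}{T\,(\delta m^2)^2}\;(p_--p_+)\;. \tag{4.1}
$$

Our results have three limitations. First, $T$, $v$ and $\Upsilon$ were taken as constant over the whole relaxation region, so hydrodynamic gradients and field-dependent friction are not included. Second, the fluctuations are classical and Gaussian, as is appropriate at one loop for $m\ll T$. Third, for non-monotonic or decreasing masses with $m_+\ne m_-$, we have shown that $\inf_\Upsilon\Delta>0$, but have explicit bounds on $\Delta$ from below only in the two limits of sec. 3.6.

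Since $\Delta$ is insensitive to the cutoff, eqs. (3.13) and (3.29) could serve as benchmarks for lattice simulations with a fluctuating scalar field.

## A. Ultraviolet convergence and exchange of limits

In a homogeneous phase, define $\xi\equiv2\sigma/\Gamma>v$, $\zeta\equiv1-v^2/\xi^2$ and $Q^2\equiv\omega^2/\gamma^2+v^2\epsilon^2$. Equations (3.2) and (3.10) give

$$
|\kappa|^2=\sigma^2+\frac{\omega^2}{\xi^2}\;,\quad \epsilon^2-\omega^2=\zeta\sigma^2-\frac{\omega^2}{\xi^2}\;,\quad Q^2=\zeta(v^2\sigma^2+\omega^2)\;,\quad aS_0=\frac{v}{2\zeta\xi|\kappa|^2}\;. \tag{A.1}
$$

If $\xi\le2$, then $\zeta\xi|\kappa|^2\ge Q^2/2$. If $\xi>2$, then $\zeta>3/4$ and $\xi|\kappa|\ge\max\{|\omega|,|\kappa|\}$. In addition $|\kappa|^2\ge\max\{|\omega^2-\epsilon^2|,\Gamma|\omega|\}$, which implies $\omega^2+\epsilon^2\le3\max\{\omega^2,|\kappa|^2\}$. In both cases,

$$
(aS_0)^2\le\frac{c_v^2}{(\omega^2+\epsilon^2)\,\bigl[\,|\omega^2-\epsilon^2|+\min\{\Gamma|\omega|,\omega^2+\epsilon^2\}\bigr]}\;, \tag{A.2}
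$$

with a constant $c_v$ that depends only on $v$.

To prove ultraviolet convergence, fix $\Upsilon$ and let $G_0$ be the homogeneous Green's function of mass $m_+$. Its inverse has the symbol $k_z^2+\epsilon_+^2-\omega^2-i\Gamma(\omega+vk_z)$. Because $v<1$, the minimum modulus of this over $k_z$ diverges as $\omega^2+k_\perp^2\to\infty$. At large momenta we thus have $\|(m^2-m_+^2)G_0\|\le1/2$, and hence $GG^\dagger\le4G_0G_0^\dagger$. It follows that

$$
{\rm Tr}|B|\le8aS_0\int_z|\mu|\to0\;,\qquad {\rm Tr}f(B)\le({\rm Tr}|B|)^2\;.
$$

By eq. (A.2), the integral over ${\bf k}_\perp$ falls off like $\ln\omega/\omega^2$, so eq. (3.12) converges.

For the limits in sec. 3.6, the $z$-integral poses no problem, because $2aS(z)$ in eq. (3.24) eventually grows more slowly than any fixed exponential, while $\mu$ decays exponentially. For the momentum integrals and monotonic walls, eq. (3.13) shows that it suffices to bound $e^{2\theta}-1-2\theta$ by an integrable function independent of $\Upsilon$.

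At large momenta, we drop the minimum in eq. (A.2) and integrate eq. (3.10) over $m^2$. This gives

$$
\theta^2\le\frac{9\,c_v^2\,(\delta m^2)^2}{(\omega^2+k_\perp^2)\,(d+|\delta m^2|)}\;, \tag{A.3}
$$

where $d$ is the distance of $\omega^2-k_\perp^2$ from the interval $[m_<^2,m_>^2]$. The right-hand side tends to zero and is integrable at infinity.

At bounded momenta, eq. (A.1) gives $e^{2\theta_\pm}=(1+v/\xi_\pm)^2(v^2\sigma_\pm^2+\omega^2)/Q_\pm^2$. Since $\sigma$ increases with the mass, $e^{2|\theta|}\le4Q_>^2/Q_<^2$. This is locally integrable even for $m_<=0$, which completes the required bound.
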